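\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\m}{\mathfrak m}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gz}{\mathfrak z}
\newcommand{\Ebar}{\overline E}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\sigmabar}{\overline\sigma}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
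\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\title{Lattices in types determine the patched module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F/\Q_p$ be finite and let $p\nmid 2n$. We prove that a patched module for $\GL_n(F)$, together with its action of the whole group, is determined by the patched modules of the lattices in one sequence of types whose weights grow at a single embedding. Breuil's lattice conjecture in families, for such a sequence, is therefore equivalent to the independence of the patched $p$-adic Langlands correspondence from global choices. We do not prove either statement. The equivalence rests on two results. Every finite length representation of $\GL_n(\cO_F)$ with the correct central character is a quotient of two lattices in each type of large weight. Every map of patched modules commuting with the local deformation ring and with one open subgroup commutes with $\GL_n(F)$. No genericity or multiplicity one hypothesis is made.
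\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Two locality problems}
Let $G=\GL_n(F)$ and $K=\GL_n(\cO_F)$, and let $\rhobar$ be an $n$-dimensional mod $p$ representation of the Galois group of $F$, with universal lifting ring $R^\square$. The patching construction of \cite{CEG} produces a module $M$ with commuting actions of $G$ and of an $R^\square$-algebra $A$. The fibres of $M$ are the candidates for the $p$-adic and mod $p$ local Langlands correspondences. The construction involves many global choices, and a basic problem is to show that $M$ does not depend on them. This is known for $\GL_2(\Q_p)$ under a mild condition on $\rhobar$ \cite{CEG2}. The difficulties which arise already for $\GL_2$ of an unramified extension are described in \cite{BHH}.

The second problem looks much more modest. A finite-dimensional representation $\sigma$ of $K$ which occurs in completed cohomology inherits a lattice from it, and one asks whether this lattice depends only on the local Galois representation. Breuil conjectured this for tame principal series types of $\GL_2$ \cite{Br}. Emerton, Gee and Savitt proved it for tame types, with $F$ unramified and $\rhobar$ generic, and they expressed the hope that it could be proved for all types \cite[\S1.1]{EGS}. Further generic cases are treated in \cite{LLLM} ($n=3$, tame types) and \cite{Chan} ($n=2$, weights small relative to $p$).

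These results describe a bounded part of $M|_K$. There seem to be two obstacles to recovering $M$ from them, even if they were known for every type. Lattices in a single type do not visibly record the congruences between different types. Moreover, a representation of $K$ can have many extensions to $G$, which is the source of the infinite families of \cite{BP}. We show that neither obstacle is real.

\subsection{Gauges in families}
Let $L\mapsto M(L)$ be the patching functor attached to $M$. As $L$ runs over the $K$-stable lattices in $\sigma$, the modules $M(L)$ form a system of $A$-lattices in a single module $M(\sigma)$. Adapting the terminology of \cite{EGS}, we call this system the \emph{gauge} of $M$ at $\sigma$. It determines the lattices induced in $\sigma$ at all points of deformation space, and it is what is actually computed in \cite[Prop.~8.1.1, Thm.~10.1.1, Rem.~10.1.15]{EGS}. By \emph{Breuil's conjecture in families} we mean the assertion that the gauge is independent of global choices.

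If $V$ is an irreducible algebraic representation of $\Res_{F/\Q_p}\GL_n$ of highest weight $(a_{\tau,1}\ge\dots\ge a_{\tau,n})_\tau$, we define its \emph{width} to be
\[w(V):=\max_\tau\min_j\,(a_{\tau,j}-a_{\tau,j+1}).\]
Throughout the paper the centre of $K$ acts on types through a fixed smooth character $\psi$. The properties of patched modules that we use are listed in Definition~\ref{def:patched}. Our main result is as follows (Theorem~\ref{thm:main}).

\begin{ithm}\label{A}
Let $M$ and $M'$ be patched modules over $A$. Let $\sigma_0$ be a non-zero finite-dimensional smooth representation of $K$, and let $\sigma_i=\sigma_0\otimes V_i$ $(i\ge1)$ have central character $\psi$, with $w(V_i)\to\infty$. Then $M\cong M'$ as $A[G]$-modules if and only if their gauges at $\sigma_i$ are isomorphic for every $i\ge 1$.
\end{ithm}

No compatibility between different values of $i$ is required. For example, if $n=2$ and $\psi=1$, one may take the crystalline types $\operatorname{Sym}^{2i}\otimes\det^{-i}$ at a single embedding, with $i$ in any infinite set. The gauges at these types then determine every Banach space representation and every mod $p$ representation obtained from $M$.

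Theorem~\ref{A} is an equivalence between the two problems, and does not solve either of them. Its hypothesis concerns the modules $M(L)$ themselves. We do not know whether it would suffice to know the induced lattices point by point.

\subsection{Lattices in large weight}
The lattices in a tame type of $\GL_2$ are governed by the combinatorics of a cube \cite[\S5]{EGS}. In large weight, by contrast, they contain the entire mod $p^a$ representation theory of $K$ (Theorem~\ref{thm:universal}).

\begin{ithm}\label{B}
Fix $\sigma_0$, and let $W$ be a continuous representation of $K$ on a finite length $\cO$-module, with central character $\psi$. If $\sigma=\sigma_0\otimes V$ has central character $\psi$ and $w(V)$ is large enough, then there are $K$-stable lattices $L'\subset L$ in $\sigma$ with $L/L'\cong W$.
\end{ithm}

Applied to $W\oplus W$, this lets us read off both $M(W)$ and the action of the endomorphisms of $W$ from the gauge, and so removes the first obstacle. It also shows that the freeness theorem \cite[Thm.~10.1.1]{EGS} has no analogue in large weight: lattices with irreducible cosocle have unbounded mod $p$ multiplicities, whatever $\rhobar$ may be (Corollary~\ref{cor:mult}).

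\subsection{Recovering the action of $G$}
The second obstacle is removed by the deformation ring (Corollaries~\ref{cor:hom} and~\ref{cor:unique}).

\begin{ithm}\label{C}
Let $M$ and $M'$ be patched modules for $\rhobar$, possibly over different $R^\square$-algebras, and let $H$ be a compact open subgroup of $\SL_n(F)$. Every continuous $R^\square[H]$-linear map $M\to M'$ is $G$-equivariant. Any action of $G$ on $M$ by continuous $R^\square$-linear automorphisms which agrees with the given one on $H$ agrees with it on $\SL_n(F)$.
\end{ithm}

The underlying statement is about submodules (Theorem~\ref{thm:sub}). It applies to completed cohomology without any patching, and hence without any condition on residual Galois representations. Let $\widehat S$ be the $\psi$-part of the completed cohomology of a definite unitary group at a split place with completion $F$, and let $\T$ be the Hecke algebra; see \S\ref{ss:examples}. We prove the following in Corollary~\ref{cor:global}.

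\begin{ithm}\label{D}
Every continuous $\T[H]$-linear endomorphism of $\widehat S$ is $G$-equivariant. Every closed $\T[H]$-stable subspace of $\widehat S$ contains a closed $\T[G]$-stable subspace whose dual has the same rank over the Iwasawa algebra.
\end{ithm}

The proof uses very ramified principal series types. Suitable subgroups of them lie in $H$, and their isotypic vectors, as the weight varies, span a dense subspace. On those vectors the element $\diag(\varpi,1,\dots,1)$ acts as the composite of a Hecke operator and an average over a subgroup of $H$. By local-global compatibility, the Hecke operator is a function of the Galois representation.

\subsection{Related work}
Arguments by density of locally algebraic vectors are due to Emerton and to Colmez--Dospinescu--Pa\v sk\=unas \cite[\S2.4]{CDP}; very ramified types are used for this purpose in \cite{EP}. The closest precedent for Theorem~\ref{C} is in \cite{CEG2}, where density is used in the opposite direction, to show for $\GL_2(\Q_p)$ that the action of $G$ determines that of the deformation ring. For generic $\rhobar$, with $n=2$ and $F$ unramified, Dotto and Le \cite{DL} use Hecke operators on tame types to determine the action of the normaliser of the Iwahori subgroup on the pro-$p$ Iwahori invariants.

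The types of Section~\ref{sec:types} are instances of those of Howe \cite{Howe} and Roche \cite{Roche}. The deepest input into Theorem~\ref{B} is the faithfulness theorem of Ardakov and Wadsley \cite{AW}. The use of $p$-th powers in \S\ref{ss:copies} is in the spirit of Steinberg's tensor product theorem, and the use of $W\oplus W$ is the familiar device from the proof of the double commutant theorem.

\subsection{Organisation of the paper}
Theorem~\ref{B} is proved in Section~\ref{sec:lattices}. Section~\ref{sec:types} contains the smooth representation theory that we need. In Section~\ref{sec:equivariance} we axiomatise local-global compatibility and prove Theorems~\ref{C} and~\ref{D}. The two strands are combined in Section~\ref{sec:gauges} to prove Theorem~\ref{A}.

\subsection{Notation and Conventions}
We assume that $n\ge2$ and $p\nmid 2n$. The field $F$ has uniformiser $\varpi$, ramification index $e$ and residue field $k_F$ of order $q$. The coefficient field $E/\Q_p$ is finite and contains all conjugates of $F$; it has ring of integers $\cO$, uniformiser $\varpi_E$, residue field $\F$ and algebraic closure $\Ebar$.

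We write $Z$ for the centre of $K$, $K_m$ for the kernel of reduction modulo $\varpi^m$, and $H_m:=K_m\cap\SL_n(F)$. As $p\nmid n$, for $m\ge1$ we have
\[K_m=(Z\cap K_m)\times H_m,\qquad Z\cap H_m=1,\qquad K/ZH_1=\PGL_n(k_F).\]
We fix a smooth character $\psi:Z\to\cO^\times$. Lattices are always $K$-stable $\cO$-lattices.

We use the non-archimedean Stone--Weierstrass theorem \cite{Kap}: if $X$ is profinite, a unital subalgebra of $C(X,E)$ which separates points is dense.

\section{Lattices in types of large weight}\label{sec:lattices}

This section is devoted to Theorem~\ref{B}. We first realise a given representation of $H_1$ in a direct sum of copies of one algebraic lattice. We then fit any number of these copies into a single lattice of larger weight.

\subsection{Annihilators}
Fix an embedding $\tau:F\hookrightarrow E$. Let $\Delta_j$ be the leading principal $j\times j$ minor, and for $\lambda\in\Z_{\ge0}^{n-1}$ put $\Delta^\lambda:=\prod_j\Delta_j^{\lambda_j}$ and $\min\lambda:=\min_j\lambda_j$. Let $B^-$ be the group of lower triangular matrices and $N$ the group of upper triangular unipotent matrices. Set
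\[L_\lambda:=\{\phi\in\cO[\GL_n] : \phi(bg)=\Delta^\lambda(b)\phi(g)\text{ for }b\in B^-\},\]
with $K$ acting by right translation through $\tau$. By the Borel--Weil theorem, $L_\lambda$ is a lattice in an irreducible algebraic representation whose highest weight has successive differences $\lambda_j$. We have $L_\lambda L_\mu\subset L_{\lambda+\mu}$. Since $L_\lambda$ is saturated in $\cO[\GL_n]$, we may regard $L_\lambda/\varpi_E$ as a space of sections of a line bundle on the flag variety $X=B^-\backslash\GL_n$ over $\F$.

An element of the big cell is uniquely of the form $g=b\,u(g)$ with $b\in B^-$ and $u(g)\in N$. For $i<j$, the function $\Delta_i(g)u(g)_{ij}$ is the minor of $g$ with rows $1,\dots,i$ and columns $1,\dots,i-1,j$. Hence for a polynomial $f\in\cO[N]$ in the matrix entries,
\begin{equation}\label{eq:poly}
\Delta^\lambda\cdot(f\circ u)\in L_\lambda\qquad\text{if }\deg f\le\min\lambda .
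\end{equation}

The following is \cite[Thm.~A]{AW} for the group $\SL_n$. Its hypotheses hold because $p\nmid2n$ and $H_1$ has trivial centre.

\begin{thm}[Ardakov--Wadsley]\label{thm:AW}
Let $\theta$ be a character of $H_1\cap B^-$ which is locally $F$-analytic with respect to $\tau$. Then $\bigl(\cO\br{H_1}\otimes_{\cO\br{H_1\cap B^-}}\theta\bigr)[1/p]$ is a faithful $\cO\br{H_1}[1/p]$-module.
\end{thm}

\begin{prop}\label{prop:ann}
Let $\ga$ be an open two-sided ideal of $\cO\br{H_1}$. There are integers $k$ and $c$ such that the annihilator of $L_\lambda/p^k$ is contained in $\ga$ whenever $\min\lambda\ge c$.
\end{prop}

\begin{proof}
If not, there are weights $\lambda^{(i)}$ with $\min\lambda^{(i)}\ge i$ and elements $a_i\notin\ga$ such that $a_i$ kills $L_{\lambda^{(i)}}/p^i$. After passing to a subsequence, $a_i$ converges to some $a\notin\ga$ and $\lambda^{(i)}$ converges to some $\kappa\in\Z_p^{n-1}$.

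The group $H_1$ lies in the big cell, and each $\Delta_j$ maps it into the pro-$p$ group $1+\varpi\cO_F$. So $\Delta^\kappa$ is defined on $H_1$ (as an $\cO^\times$-valued function, via $\tau$), and $\Delta^{\lambda^{(i)}}\to\Delta^\kappa$ uniformly. Let $I_\kappa$ be the space of continuous functions $\phi:H_1\to E$ with $\phi(bh)=\Delta^\kappa(b)\phi(h)$ for $b\in H_1\cap B^-$. Restriction identifies it with $C(H_1\cap N,E)$, so the functions $\Delta^\kappa\cdot(f\circ u)$, $f\in\cO[N]$, span a dense subspace.

Fix $f$. By \eqref{eq:poly}, for large $i$ the function $a_i\bigl(\Delta^{\lambda^{(i)}}\cdot(f\circ u)\bigr)$ takes values in $p^i\cO$ on $H_1$. In the limit we get $a\bigl(\Delta^\kappa\cdot(f\circ u)\bigr)=0$. Thus $a$ kills $I_\kappa$. The continuous dual of $I_\kappa$ is a module as in Theorem~\ref{thm:AW}, and it is killed by the image of $a$ under the anti-involution $h\mapsto h^{-1}$. Therefore $a=0$, a contradiction.
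\end{proof}

\subsection{Many copies in one lattice}\label{ss:copies}
Given $k$, choose $s=s(k)$ such that in any commutative $\cO$-algebra, $x\equiv y\pmod{\varpi_E}$ implies $x^{p^s}\equiv y^{p^s}\pmod{p^k}$. Write $\omega_\lambda$ for the central character of $L_\lambda$.

\begin{prop}\label{prop:copies}
Fix $k$, $r$ and $\nu\in\Z_{\ge0}^{n-1}$. If $\min\mu$ is large enough and $\lambda=\nu+p^s\mu$, there is a $K$-equivariant injection
\[\Ind_{Z\times H_1}^K\bigl(\omega_\lambda\boxtimes L_\nu/p^k\bigr)^{\oplus r}\hookrightarrow L_\lambda/p^k.\]
\end{prop}

\begin{proof}
The group $H_1$ acts trivially on $L_\mu/\varpi_E$. So for any $\phi\in L_\mu$ the element $\phi^{p^s}$ is $H_1$-invariant modulo $p^k$, and multiplication by it is an $H_1$-equivariant map $L_\nu/p^k\to L_\lambda/p^k$. By Frobenius reciprocity, any choice of $\phi_1,\dots,\phi_r\in L_\mu$ gives a map as in the statement. Both sides are free over $\cO/p^k$, so it is enough to make the map injective modulo $\varpi_E$. Put $\Gamma=\PGL_n(k_F)$, and fix representatives in $K$ for its elements. We must arrange that a relation
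\begin{equation}\label{eq:relation}
\sum_{\gamma\in\Gamma}\sum_{j=1}^r\gamma\bigl(\phi_j^{p^s}\xi_{\gamma,j}\bigr)=0\quad\text{in }L_\lambda/\varpi_E,\qquad \xi_{\gamma,j}\in L_\nu/\varpi_E,
\end{equation}
forces all the $\xi_{\gamma,j}$ to vanish.

The finite group $\Gamma$ acts faithfully on $X$. Closed points of degree prime to $|\Gamma|$ are Zariski dense, and the stabiliser of such a point acts trivially on its residue field. Discarding the fixed loci of the non-trivial elements of $\Gamma$, we find a dense set of closed points which have trivial stabiliser and whose orbits lie in the big cell. As $L_\nu/\varpi_E$ is finite-dimensional, we can choose disjoint finite sets $Y_1,\dots,Y_r$ of such points, all lying in different orbits, so that no non-zero element of $L_\nu/\varpi_E$ vanishes identically on any one $Y_j$. Let $Y$ be the union of all the orbits concerned.

By the Chinese remainder theorem there is $f_j\in\cO[N]$ whose reduction is $1$ on $Y_j$ and $0$ on $Y\setminus Y_j$. If $\min\mu\ge\max_j\deg f_j$, then by \eqref{eq:poly} we may take $\phi_j=\Delta^\mu\cdot(f_j\circ u)$. Apply $\gamma^{-1}$ to \eqref{eq:relation} and restrict to $Y_j$. Every term except $\phi_j^{p^s}\xi_{\gamma,j}$ vanishes there. Hence $\xi_{\gamma,j}$ vanishes on $Y_j$, and so is zero.
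\end{proof}

\subsection{Subquotients of lattices}

\begin{thm}\label{thm:universal}
Let $\sigma_0$ be a non-zero finite-dimensional smooth $E$-representation of $K$, and let $W$ be a continuous representation of $K$ on a finite length $\cO$-module with central character $\psi$. There is an integer $C$ with the following property. If $V$ is irreducible algebraic, $w(V)\ge C$, and $\sigma=\sigma_0\otimes V$ has central character $\psi$, then $W\cong L/L'$ for some lattices $L'\subset L$ in $\sigma$.
\end{thm}

\begin{proof}
Choose $a\ge1$ with $p^aW=0$, and $m\ge ea$ such that $H_m$ acts trivially on $W$ and on $\sigma_0$. For a character $\omega$ of $Z$ put
\[P(\omega):=\Ind_{Z\times H_m}^K(\omega\boxtimes\cO/p^a).\]
Then $W$ is a quotient of $P(\psi)^{\oplus r}$ for some $r$.

We first show that $P(\omega_\lambda)^{\oplus r}$ is a subquotient of $L_\lambda/p^k$, for a suitable $k$, once $\min\lambda$ is large. Let $\ga$ be the kernel of $\cO\br{H_1}\to(\cO/p^a)[H_1/H_m]$. Take $k$ and $c$ from Proposition~\ref{prop:ann}, and let $s=s(k)$. Write $\lambda=\nu+p^s\mu$ with $c\le\nu_j<c+p^s$ for all $j$. There are finitely many possibilities for $\nu$, and $\min\mu$ tends to infinity with $\min\lambda$.

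Let $d$ be the rank of $L_\nu$. The quotient of $\cO\br{H_1}$ by the annihilator of $L_\nu/p^k$ embeds in $(L_\nu/p^k)^{\oplus d}$, so $(\cO/p^a)[H_1/H_m]$ is a subquotient of $(L_\nu/p^k)^{\oplus d}$. Now induce to $K$ and apply Proposition~\ref{prop:copies} with $rd$ in place of $r$. This proves the claim.

Choose $\tau$ at which the maximum defining $w(V)$ is attained, and write $\sigma=L_\lambda[1/p]\otimes\sigma'$ with $\min\lambda=w(V)$. The representation $\sigma'$ is the tensor product of $\sigma_0$, of a character of the determinant, and of representations $L_{\lambda'}[1/p]$ at the other embeddings. Since $m\ge ea$, it has a lattice $L^\flat$ such that $H_m$ acts trivially on $L^\flat/p^a$. Then $(L_\lambda\otimes L^\flat)/p^k$ has the subquotient
\[P(\omega_\lambda)^{\oplus r}\otimes L^\flat\cong P(\psi)^{\oplus r\dim\sigma'},\]
and hence also the subquotient $W$.
\end{proof}

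\section{Principal series types}\label{sec:types}

Here we express the action of a non-compact element of $G$ on the vectors of a very ramified type in terms of the Bernstein centre and of a small open subgroup. All representations in this section are smooth and have coefficients in $\Ebar$.

\subsection{Regular components}
Let $T$ be the diagonal torus of $G$ and $T_0=T\cap K$. A smooth character $\chi=(\chi_1,\dots,\chi_n)$ of $T_0$ is \emph{regular} if the $\chi_i$ are distinct. The principal series induced from the extensions of $\chi$ to $T$ then make up a Bernstein component $\Omega_\chi$, which we also call regular. It determines $\chi$ up to permutation. We write $\gz_\Omega$ for the centre of a component $\Omega$, and $\pi_\Omega$ for the $\Omega$-part of a representation $\pi$.

We need the following standard facts (\cite{BD}, \cite[\S2.4]{BDK}). The $\chi$-eigenspace $\pi_N^\chi$ of the Jacquet module equals $(\pi_{\Omega_\chi})_N^\chi$. Since $\chi$ is regular, $\gz_{\Omega_\chi}$ is identified with the centre of the category of smooth representations of $T$ on which $T_0$ acts by $\chi$, and it acts on $\pi_N^\chi$ through this identification. In particular, each element of $T$ acts on $\pi_N^\chi$ through a unit of $\gz_{\Omega_\chi}$ which is independent of $\pi$.

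\subsection{The types}\label{ss:types}
Fix integers $m_1>\dots>m_{n-1}>m\ge1$, and let $J\subset K$ consist of the matrices $g$ with $g_{ij},g_{ji}\in\varpi^{m_i}\cO_F$ for all $i<j$. It is the unit group of an order. Suppose that $\chi_i/\chi_n$ has conductor exactly $2m_i$ for each $i<n$; in particular $\chi$ is regular. For $g,h\in J$ and $i<n$ we have $(gh)_{ii}\equiv g_{ii}h_{ii}\pmod{\varpi^{2m_i}}$. Thus
\[\chi(g):=\chi_n(\det g)\prod_{i<n}(\chi_i/\chi_n)(g_{ii})\]
is a character of $J$ extending the given character of $T_0$.

Write matrices in blocks of sizes $1$ and $n-1$, and put
\[t=\begin{pmatrix}\varpi&0\\0&1\end{pmatrix},\qquad x(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad y(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix}.\]
For $l\in\Z$, let $e^+_l$ and $e^-_l$ denote averaging over $x(\varpi^l\cO_F^{n-1})$ and $y(\varpi^l\cO_F^{n-1})$ respectively. We write $\pi^{J,\chi}$ for the $\chi$-eigenspace of $J$ in $\pi$.

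\begin{prop}\label{prop:hecke}
There is a unit $z\in\gz_{\Omega_\chi}$ such that, for every smooth representation $\pi$ of $G$, we have $\pi^{J,\chi}\subset\pi_{\Omega_\chi}$ and
\[t^{-1}v=e^+_{m_1-1}z^{-1}v,\qquad tv=q^{n-1}e^-_{m_1-1}zv\qquad(v\in\pi^{J,\chi}).\]
\end{prop}

\begin{proof}
Let $J_l:=t^{l-m_1}Jt^{m_1-l}$. The formula for $\chi$ defines a character of each $J_l$. If $J'\subset\GL_{n-1}(\cO_F)$ is the analogue of $J$ for $m_2,\dots,m_{n-1}$, then
\[J_l=x(\varpi^l\cO_F^{n-1})\cdot(\cO_F^\times\times J')\cdot y(\varpi^{2m_1-l}\cO_F^{n-1}).\]
Hence $J_{l-1}=x(\varpi^{l-1}\cO_F^{n-1})(J_l\cap J_{l-1})$, and $e^+_{l-1}$ maps $\pi^{J_l,\chi}$ into $\pi^{J_{l-1},\chi}$. We claim that
\begin{equation}\label{eq:exchange}
e^-_{2m_1-l}\,e^+_{l-1}v=q^{1-n}v\qquad(v\in\pi^{J_l,\chi}).
\end{equation}
Let $b\in\varpi^{l-1}\cO_F^{n-1}$ and $c\in\varpi^{2m_1-l}\cO_F^{n-1}$. Then $y(c)x(b)=x(b)g$, where
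\[g=\begin{pmatrix}1-bc&-bcb\\c&1+cb\end{pmatrix}\in J_l.\]
We have $\det g=1$, and $1+cb\equiv1\pmod{\varpi^{2m_1-1}}$, so $\chi(g)=(\chi_1/\chi_n)(1-bc)$. Thus $x(b)v$ is an eigenvector for the elements $y(c)$. Its character is trivial only when $b\in\varpi^l\cO_F^{n-1}$, because $\chi_1/\chi_n$ has conductor $2m_1$. Averaging over $b$ gives \eqref{eq:exchange}.

It follows that if $0\ne v\in\pi^{J,\chi}$, then $e^+_lv\ne0$ for every $l\le m_1$. So $v$ has non-zero image in the coinvariants of $\pi$ under $x(F^{n-1})$, and this image is an eigenvector for $J'$ with character $(\chi_2,\dots,\chi_n)$. By induction on $n$, the projection $\pi^{J,\chi}\to\pi_N^\chi$ is injective. Applied to the complement of $\pi_{\Omega_\chi}$, this shows that $\pi^{J,\chi}\subset\pi_{\Omega_\chi}$.

The operator $te^+_{m_1-1}$ preserves $\pi^{J,\chi}$, and the projection intertwines it with the action of $t$ on $\pi_N^\chi$. It therefore coincides with a unit $z\in\gz_{\Omega_\chi}$ independent of $\pi$, which gives the first formula. For the second, note that $tv\in\pi^{J_{m_1+1},\chi}$ and $e^+_{m_1}tv=zv$, and apply \eqref{eq:exchange} with $l=m_1+1$.
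\end{proof}

The group $J$ contains $T_0$, so it is not small. We therefore pass to $J^1:=J\cap K_m$.

\begin{lem}\label{lem:packet}
We have $\pi^{J^1,\chi}=\bigoplus_\eta\pi^{J,\chi\eta}$, where $\eta$ runs over the characters of $T_0/(T_0\cap K_m)$. Each $\chi\eta$ satisfies the conductor condition imposed on $\chi$, and the components $\Omega_{\chi\eta}$ are pairwise distinct.
\end{lem}

\begin{proof}
The diagonal entries identify $J/J^1$ with $T_0/(T_0\cap K_m)$, which gives the decomposition. For $i\ne j$ the conductor of $\chi_i/\chi_j$ exceeds $m$. So twisting by $\eta$ does not change these conductors, and $\chi\eta$ can be a permutation of $\chi\eta'$ only if the permutation is trivial.
\end{proof}

\section{Automatic equivariance}\label{sec:equivariance}

We now isolate the form of local-global compatibility that we need, check it in the cases of interest, and prove Theorems~\ref{C} and~\ref{D}.

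\subsection{Arithmetic modules}
Let $R$ be a commutative $\cO$-algebra, and put $R_{\Ebar}=R\otimes_\cO\Ebar$. Suppose that for each irreducible algebraic representation $V$ and each regular component $\Omega$ we are given an ideal $I_{V,\Omega}\subset R_{\Ebar}$ and a homomorphism
\[\beta_{V,\Omega}:\gz_\Omega\to R_{\Ebar}/I_{V,\Omega},\]
such that $I_{V,\Omega}+I_{V,\Omega'}=R_{\Ebar}$ whenever $\Omega\ne\Omega'$.

For a compact $\cO$-module $M$, put $\Pi(M):=\Hom^{\mathrm{cont}}_\cO(M,E)\otimes_E\Ebar$.

\begin{defn}\label{def:arith}
An \emph{arithmetic $R[G]$-module} is a compact $\cO\br K$-module $M$ on which $Z$ acts by $\psi^{-1}$, with commuting actions of $R$ and $G$ by continuous $\cO$-linear maps, the latter extending the action of $K$, and satisfying the following condition. For all $V$ and $\Omega$ as above, the $\Omega$-part of the space of smooth vectors in $V^\vee\otimes\Pi(M)$ is killed by $I_{V,\Omega}$, and $\gz_\Omega$ acts on it through $\beta_{V,\Omega}$.
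\end{defn}

This is a variant of the notion of an arithmetic action in \cite{CEG2}. It involves no condition on multiplicities, and it is preserved by finite direct sums.

\begin{defn}
A compact module $Q$ over the Iwasawa algebra of a compact open subgroup of $\SL_n(F)$ is \emph{torsionless} if, for some open subgroup $H$, the continuous $\cO\br H$-linear maps $Q\to\cO\br H$ separate the points of $Q$. The same is then true for every open subgroup of $H$.
\end{defn}

\begin{defn}\label{def:patched}
Let $A$ be an $R$-algebra which is a complete local noetherian $\cO$-algebra with residue field $\F$. A \emph{patched module over $A$} is an arithmetic $R[G]$-module $M$ with a compatible action of $A$ commuting with $G$, such that:
\begin{itemize}
\item $M$ is a finitely generated $A\br K$-module, with its natural topology;
\item $M$ is projective among compact $\cO\br K$-modules with central character $\psi^{-1}$.
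\end{itemize}
\end{defn}

A patched module is projective over the local ring $\cO\br{H_1}$. It is therefore a product of copies of that ring, and so is torsionless.

\subsection{Examples}\label{ss:examples}
First take $R=R^\square$. Let $R_{\Ebar}/I_{V,\Omega}$ be the generic fibre of Kisin's potentially crystalline lifting ring \cite{Kis} with Hodge type given by $V$ and inertial type given by $\Omega$. These ideals are comaximal for fixed $V$, as a representation has only one inertial type. Let $\beta_{V,\Omega}$ be the map of \cite[Thm.~4.1]{CEG}, which interpolates the classical local Langlands correspondence. These data are purely local, and they are the ones understood in Theorems~\ref{A} and~\ref{C}.

The construction of \cite[\S2]{CEG} gives a complete local noetherian $R^\square$-algebra $R_\infty$, a power series ring $S_\infty$ over $\cO$ mapping to $R_\infty$, and an $R_\infty[G]$-module $M_\infty$ with the following properties.
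\begin{itemize}
\item $M_\infty$ is finitely generated and projective over $S_\infty\br K$ \cite[Prop.~2.10]{CEG}.
\item Let $\sigma$ be the tensor product of $V$ and of the $K$-type attached to $\Omega$. Then $R^\square$ acts on $\Hom_K(\sigma,\Pi(M_\infty))$ through Kisin's ring, and the Hecke algebra of $\sigma$, which is $\gz_\Omega$, acts through $\beta_{V,\Omega}$ \cite[Lem.~4.17, Thm.~4.19]{CEG}.
\end{itemize}
When $\Omega$ is regular, every representation in $\Omega$ is generated by its isotypic part for this $K$-type. So the largest quotient of $M_\infty$ on which $Z$ acts by $\psi^{-1}$ is a patched module over $A=R_\infty$. (If $M$ is a patched module over $A$, then $M\br x$ is one over $A\br x$. Thus modules over power series rings in different numbers of variables can always be compared.)

For the second example, let $\mathcal G$ be a definite unitary group of rank $n$ over a totally real field $F^+$, of the kind used in \cite[\S2.3]{CEG}. Let $v\mid p$ be a split place with $F^+_v=F$, so that $\mathcal G(F^+_v)\cong G$. Fix a level $U^v$ away from $v$, small enough that $K$ acts freely on
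\[\mathcal X:=\mathcal G(F^+)\backslash\mathcal G(\mathbb A^\infty_{F^+})/U^v.\]
Let $\widehat S$ be the subspace of $C(\mathcal X,E)$ on which $Z$ acts by $\psi$, and let $M$ be the $\cO$-dual of its unit ball. Then $M$ is finite free over $\cO\br{H_1}$. Let $R=\T$ be the polynomial algebra on the spherical Hecke operators at the split places outside a finite set containing the bad ones.

The smooth vectors in $V^\vee\otimes\widehat S\otimes\Ebar$ form a direct sum of local components $\pi_v$ of automorphic representations $\pi$, of which only finitely many have $\pi_v$ in a given $\Omega$. The eigenvalues of $\T$ on $\pi$ determine its semisimple Galois representation, which determines the supercuspidal support of $\pi_v$ \cite[Thm.~7.2.1]{EGH}. So $M$ is arithmetic, if we take $I_{V,\Omega}$ to be the intersection of the corresponding maximal ideals and $\beta_{V,\Omega}$ to be evaluation at the $\pi_v$.

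\subsection{Submodules}

\begin{thm}\label{thm:sub}
Let $M$ be an arithmetic $R[G]$-module, let $H$ be a compact open subgroup of $\SL_n(F)$, and let $P\subset M$ be a closed $R[H]$-submodule such that $M/P$ is torsionless. Then $P$ is $G$-stable.
\end{thm}

\begin{proof}
Put $Q=M/P$, so that $\Pi(Q)$ is an $R[H]$-stable subspace of $\Pi(M)$. Choose $m\ge1$ so that $H_m\subset H$, the character $\psi$ is trivial on $Z\cap K_m$, and the maps $Q\to\cO\br{H_m}$ separate points. Choose $J$ and $\chi$ as in \S\ref{ss:types}. As $p\nmid n$, after multiplying the $\chi_i$ by a common character we may assume that $\chi$ is trivial on $Z\cap K_m$. We have $J^1=(Z\cap K_m)\times J^0$, where $J^0=J\cap H_m$.

Let $\Sigma\subset\Pi(Q)$ be the span of the images of all $J^1$-equivariant maps $\chi\otimes V\to\Pi(Q)$, where $V$ runs over the irreducible algebraic representations with trivial central character. We claim that $\Sigma$ separates the points of $Q$. The matrix coefficients of these $V$ span the algebra of regular functions on $\Res_{F/\Q_p}\PGL_n$, and $J^0$ embeds in $\PGL_n(F)$. So the matrix coefficients of the representations $\chi\otimes V$ span a dense subspace of the continuous functions on $J^0$ (with values in a finite extension of $E$ containing the values of $\chi$). Equivalently, the images of the $J^0$-equivariant maps $\chi\otimes V\to\Pi(\cO\br{J^0})$ separate the points of $\cO\br{J^0}$. Pulling back along the maps $Q\to\cO\br{J^0}$ proves the claim, because $Z\cap K_m$ acts trivially on both $\chi\otimes V$ and $\Pi(Q)$.

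Fix $V$, let $\pi$ be the space of smooth vectors in $V^\vee\otimes\Pi(M)$, and consider
\[D:=(V^\vee\otimes\Pi(Q))^{J^1,\chi}\subset\pi^{J^1,\chi}=\bigoplus_\eta\pi^{J,\chi\eta}.\]
This is an $R_{\Ebar}$-submodule. By Proposition~\ref{prop:hecke} and Lemma~\ref{lem:packet}, the summands on the right are killed by pairwise comaximal ideals. Hence $D$ is the direct sum of the subspaces $D_\eta:=D\cap\pi^{J,\chi\eta}$. Each $D_\eta$ is stable under $\gz_{\Omega_{\chi\eta}}$, since that ring acts through $R_{\Ebar}$.

The operators $e^\pm_{m_1-1}$ are averages over subgroups of $H_m$, so they preserve the smooth vectors of $V^\vee\otimes\Pi(Q)$. Proposition~\ref{prop:hecke} now gives $t^{\pm1}D\subset V^\vee\otimes\Pi(Q)$. Since $V$ is a representation of $G$, we deduce that $t^{\pm1}\Sigma\subset\Pi(Q)$.

If $\xi\in P$ and $\ell\in\Sigma$, then $\ell(t^{\pm1}\xi)=(t^{\mp1}\ell)(\xi)=0$. As $\Sigma$ separates the points of $Q$, we get $t^{\pm1}\xi\in P$. Thus $tP=P$.

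For any $g\in G$, the submodule $gP$ satisfies the hypotheses of the theorem with $gHg^{-1}$ in place of $H$. So $P$ is stable under every conjugate of $t$, for every choice of uniformiser. These elements generate a non-central normal subgroup of $G$ on which the determinant is surjective, and such a subgroup is all of $G$.
\end{proof}

\subsection{Consequences}
In the following statements $H$ is any compact open subgroup of $\SL_n(F)$.

\begin{cor}\label{cor:hom}
Let $M$ and $M'$ be arithmetic $R[G]$-modules, with $M'$ torsionless. Then every continuous $R[H]$-linear map $M\to M'$ is $G$-equivariant.
\end{cor}

\begin{proof}
The graph is a closed $R[H]$-submodule of $M\oplus M'$ with quotient $M'$.
\end{proof}

\begin{cor}\label{cor:unique}
Let $M$ be arithmetic and torsionless. Let $g\mapsto g_*$ be a second action of $G$ on $M$ by continuous $R$-linear automorphisms, not assumed to be arithmetic, which agrees with the first on $H$. Then $g_*=g\circ\delta(\det g)$ for a homomorphism $\delta:F^\times\to\Aut_{R[G]}(M)$.
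\end{cor}

\begin{proof}
The automorphism $c(g):=g^{-1}\circ g_*$ commutes with $R$ and with $H\cap g^{-1}Hg$, so it commutes with $G$ by Corollary~\ref{cor:hom}. It follows that $c$ is a homomorphism. Its kernel is a normal subgroup containing $H$, and therefore contains $\SL_n(F)$.
\end{proof}

These two corollaries contain Theorem~\ref{C}. For the next one we shrink $H$ so that it is uniform. If $S$ is a power series ring over $\cO$ in finitely many variables, then $S\br H$ is a noetherian domain.

\begin{cor}\label{cor:sat}
Let $M$ be arithmetic, with an action of $S$ commuting with $R$ and $G$ for which $M$ is a finitely generated $S\br H$-module. Let $P\subset M$ be an $R$-stable $S\br H$-submodule, and let $P^{\mathrm{sat}}/P$ be the torsion submodule of $M/P$. Then $P^{\mathrm{sat}}$ is $G$-stable.
\end{cor}

\begin{proof}
The submodule $P^{\mathrm{sat}}$ is closed and $R$-stable. A finitely generated torsion-free module over a two-sided noetherian domain embeds in a finite free module \cite[Prop.~7.19]{GW}, and $S\br H$ is a product of copies of $\cO\br H$. So $M/P^{\mathrm{sat}}$ is torsionless.
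\end{proof}

For the patched module of \S\ref{ss:examples}, take $P=R_\infty\br H\,\xi$. We find that for all $\xi\in M$ and $g\in G$ there are $0\ne a\in S_\infty\br H$ and $b\in R_\infty\br H$ with $ag\xi=b\xi$. In this sense $G$ acts through rational expressions in the deformation ring and the Iwasawa algebra of $H$.

\begin{cor}\label{cor:global}
Theorem~{\em\ref{D}} holds.
\end{cor}

\begin{proof}
Use the second example of \S\ref{ss:examples}. Continuous endomorphisms of $\widehat S$ are dual, up to scaling, to those of $M$, so Corollary~\ref{cor:hom} gives the first assertion. For the second, apply Corollary~\ref{cor:sat}, with $S=\cO$, to the annihilator $P\subset M$ of the given subspace. The annihilator of $P^{\mathrm{sat}}$ in $\widehat S$ has the required properties.
\end{proof}

\section{Gauges and locality}\label{sec:gauges}

We can now put the two halves of the paper together.

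\subsection{Patching functors and gauges}
Let $M$ be a patched module over $A$. For a continuous representation $W$ of $K$ on a finitely generated $\cO$-module, with central character $\psi$, define
\[M(W):=(M\otimes_\cO W)_K.\]
This is a finitely generated $A$-module, and $W\mapsto M(W)$ is exact because $M$ is projective. In particular, if $L$ is a lattice in an $E$-representation $\sigma$, then $M(L)$ is $p$-torsion free. It is a submodule of $M(\sigma):=M(L)[1/p]$, which does not depend on $L$.

\begin{defn}
The \emph{gauge} of $M$ at $\sigma$ is the $A$-module $M(\sigma)$ together with the submodules $M(L)$, indexed by the lattices $L\subset\sigma$. For $c\ge0$, we say that the gauges of $M$ and $M'$ at $\sigma$ \emph{agree up to $p^c$} if there is an $A$-linear isomorphism $\Phi:M(\sigma)\to M'(\sigma)$ such that
\[p^c\Phi(M(L))\subset M'(L)\quad\text{and}\quad p^c\Phi^{-1}(M'(L))\subset M(L)\]
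for every $L$. They are \emph{isomorphic} if this holds with $c=0$.
\end{defn}

The connection with Breuil's conjecture is the following. If $x:A\to\cO$ is a point and $\Pi_x^\circ$ is the continuous $\cO$-dual of $M\otimes_{A,x}\cO$, then $\Hom_K(L,\Pi_x^\circ)=\Hom_A(M(L),\cO)$. So the gauge tells us which lattices a given embedding $\sigma\to\Pi_x^\circ[1/p]$ carries into $\Pi_x^\circ$, and hence which lattice that embedding induces.

\subsection{Reconstruction}
Write $M_k$ for the module of $H_k$-coinvariants of $M/p^k$. It is an $A[K]$-module. Fix $\sigma_0$ as in Theorem~\ref{thm:universal}.

\begin{prop}\label{prop:finite}
For each $k\ge1$ there is an integer $C_k$, independent of $A$, $M$ and $M'$, with the following property. Suppose that $\sigma=\sigma_0\otimes V$ has central character $\psi$, that $w(V)\ge C_k$, and that the gauges of the patched modules $M$ and $M'$ at $\sigma$ agree up to $p^c$. Then there are $A[K]$-linear maps $M_k\to M'_k$ and $M'_k\to M_k$ whose composites in both orders are $p^{2c}$.
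\end{prop}

\begin{proof}
Let $W=\Ind_{Z\times H_k}^K(\psi\boxtimes\cO/p^k)$. Then $M(W)=M_k$. Since $H_k$ is normal in $K$, right translation gives an action of $K$ on $W$ by $K$-equivariant automorphisms, and by functoriality this induces the given action of $K$ on $M_k$.

Take $C_k$ from Theorem~\ref{thm:universal} applied to $W\oplus W$, and choose lattices $L'\subset L$ in $\sigma$ with $L/L'\cong W\oplus W$. The map $p^c\Phi$ induces an $A$-linear map
\[\overline\Phi:M(W)\oplus M(W)\to M'(W)\oplus M'(W).\]
Every subrepresentation $U\subset W\oplus W$ is the image of a lattice between $L'$ and $L$. Hence $\overline\Phi(M(U))\subset M'(U)$ for every $U$.

Taking $U$ to be $W\oplus0$, then $0\oplus W$, and then the diagonal, we find that $\overline\Phi=\varphi\oplus\varphi$ for a single map $\varphi:M_k\to M'_k$. Now take $U$ to be the graph of an endomorphism $\theta$ of $W$. Then $M(U)$ is the graph of $M(\theta)$, so $\varphi\circ M(\theta)=M'(\theta)\circ\varphi$. Thus $\varphi$ is $K$-equivariant.

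In the same way $p^c\Phi^{-1}$ gives an $A[K]$-linear map $\varphi':M'_k\to M_k$, and both composites of $\varphi$ and $\varphi'$ are $p^{2c}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $M$ and $M'$ be patched modules over $A$, and let $\sigma_i=\sigma_0\otimes V_i$ $(i\ge1)$ have central character $\psi$, with $w(V_i)\to\infty$.
\begin{enumerate}
\item The gauges of $M$ and $M'$ at $\sigma_i$ are isomorphic for all $i\ge1$ if and only if there is a continuous $A[G]$-linear isomorphism $M\cong M'$.
\item If there is a $c$ such that these gauges agree up to $p^c$ for all $i\ge1$, then there are continuous $A[G]$-linear maps $M\to M'$ and $M'\to M$ whose composites are $p^{2c}$.
\end{enumerate}
\end{thm}

\begin{proof}
The ``if'' direction of (1) is clear, and the other direction is the case $c=0$ of (2). To prove (2), put $\overline M_k:=M_k/\m_A^kM_k$. Since $M$ is finitely generated over $A\br K$, these modules are finite and their inverse limit is $M$; likewise for $M'$.

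Let $\mathcal S_k$ be the set of pairs of $A[K]$-linear maps $\overline M_k\to\overline M{}'_k$ and $\overline M{}'_k\to\overline M_k$ with both composites equal to $p^{2c}$. These finite sets form an inverse system, and they are non-empty by Proposition~\ref{prop:finite}. So their inverse limit is non-empty. An element of it is a pair of continuous $A[K]$-linear maps between $M$ and $M'$ with composites $p^{2c}$. By Corollary~\ref{cor:hom}, both maps are $G$-equivariant.
\end{proof}

\subsection{Failure of multiplicity one}
For $n=2$, generic $\rhobar$ and minimal level, the patched module of a lattice with irreducible cosocle is cyclic when the type is tame and the weight is small (\cite[Thm.~10.1.1]{EGS}, \cite{Chan}). We end by showing that some bound on the weight is always necessary.

\begin{cor}\label{cor:mult}
Let $M\ne0$ be a patched module over $A$, and suppose that $\sigma_0$ is absolutely irreducible. There is a Serre weight $\sigmabar$ with the following property. Given $r$, every $\sigma=\sigma_0\otimes V$ with central character $\psi$ and $w(V)$ large enough contains a lattice $L$ with cosocle $\sigmabar$ such that $M(L)$ needs at least $r$ generators over $A$.
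\end{cor}

\begin{proof}
Let $\pi$ be the Pontrjagin dual of $M/\m_AM$. The minimal number of generators of $M(W)$ is $\dim_\F\Hom_K(W,\pi)$.

Suppose that $\pi$ were finite-dimensional. Then each $M/\m_A^kM$ would be finite, so $\SL_n(F)$, which has no non-trivial finite quotient, would act trivially on $M$. This is impossible for a non-zero torsionless module. So some Serre weight $\sigmabar$ occurs infinitely often in $\pi|_K$.

Let $P_{\sigmabar}$ be the projective envelope of $\sigmabar$ among compact $\cO\br K$-modules with central character $\psi$. It has a finite length quotient $W\ne0$ with $\dim_\F\Hom_K(W,\pi)\ge r$. By Theorem~\ref{thm:universal}, some lattice in $\sigma$ surjects onto $W$. Lift $P_{\sigmabar}\to W$ to this lattice, and let $L$ be the image. As $\sigma$ is irreducible, $L$ is a lattice, and its cosocle is $\sigmabar$. Finally, $M(L)$ surjects onto $M(W)$.
\end{proof}

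\end{document}
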